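# True Gaps and Localization of Vector Light in Non-Periodic Dipole Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of correlated two-dimensional patterns of resonant dipoles show a pseudo-gap and localized states for vector (TE) waves, but the theories of both effects are approximate. We treat the coupled-dipole model exactly, for infinite patterns. We derive a criterion that tests one cell at a time and forces a true gap when every cell passes. It gives a scalar (TM) gap for every saturated packing of small disks, and a TE gap for a triangular lattice whose sites are moved arbitrarily by up to 7% of the spacing. It also gives a TE gap in isotropic amorphous patterns of dipole trimers at arbitrarily high density. When some cells fail, the number of states in the gap is bounded in terms of these cells and the sample perimeter. Finally, we prove Anderson localization of TE waves at the upper gap edge, for identical dipoles with disorder in their positions only.

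## I. Introduction

The origin of photonic gaps in non-periodic media is still debated [2]. Both stealthy hyperuniformity [3] and short-range order [4] have been proposed as the cause. Simulations of dielectric networks find that apparent gaps close with system size unless the pattern is strongly stealthy [5], and recent simulations of dipole arrays point the same way [6]. Exact results exist for tight-binding networks [7], periodic high-contrast media [8] and periodic thin rods [9]. They do not cover non-periodic dipole patterns, whose coupling has infinite range and a singular near field.

Localization of vector waves is a second difficulty. Near fields suppress it in dense uncorrelated ensembles [10,11]. Monsarrat, Pierrat, Tourin and Goetschy [1] found numerically that correlations restore it. For mean spacing $a$ and resonant wavenumber $k_0$, they observed a TE pseudo-gap with localized states at $k_0a\in[4.2,5.2]$, and neither at high density. They expected a thin true gap in the infinite system. Their explanations use an average over crystals, a density expansion and the self-consistent theory of localization. Existing proofs of localization concern other models: random permittivities [12], scalar resonators at periodic positions [13], and displaced Schrödinger potentials [14].

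In this work we prove the existence of gaps and of localization within the model of Ref. [1]. We know of no earlier proof of either for TE dipoles in non-periodic patterns. The main tool is an exact version of the Wigner–Seitz rule, which locates band edges from logarithmic derivatives on an atomic sphere [15].

Section II states the main results. Section III derives the cell criterion and the gaps. Section IV bounds the density of states (DOS) of finite open samples, and Sec. V proves localization. All numerical constants are evaluated from tabulated functions, and no simulation is used.

## II. Gaps and localization of 2D vector waves

### A. Coupled dipoles as a field problem

We set $k_0=1$ and use the detuning $\delta=2(\omega-\omega_0)/\Gamma_0$, where $\omega_0$ and $\Gamma_0$ are the frequency and width of the dipole resonance. As in Ref. [1], the Green's matrix is frozen at $\omega_0$. The resonances $\delta_n-i\gamma_n$ of a finite sample are the eigenvalues of a matrix $\mathcal H$ with diagonal $-i$ and off-diagonal blocks

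$$
-iH_0^{(1)}(\rho)\ \ \text{(TM)},\qquad -2i\Big[H_0^{(1)}(\rho)\,\hat e\otimes\hat e+\frac{H_1^{(1)}(\rho)}{\rho}(1-2\hat e\otimes\hat e)\Big]\ \ \text{(TE)}. \tag{1}
$$

Here $\rho\hat e$ joins the two dipoles. The blocks have size $\beta=1$ (TM) or $\beta=2$ (TE). The TE dipoles are rotated by $90^\circ$ relative to Ref. [1].

Both polarizations are described by a scalar field $u$ with $\Delta u+u=0$ away from the dipoles. Near a dipole at $y$ we define its amplitude $\psi$ and exciting field $E$ by

$$
\begin{aligned}
u&=\psi\,Y_0(\rho)+u_{\rm reg}, & E&=u_{\rm reg}(y) &&\text{(TM)},\\
u&=\sqrt2\,Y_1(\rho)\,\psi\cdot\hat e+u_{\rm reg}, & E&=\sqrt2\,\nabla u_{\rm reg}(y) &&\text{(TE)},
\end{aligned}\tag{2}
$$

with $u_{\rm reg}$ smooth. Outgoing fields satisfy $E=\mathcal H\psi$ (App. A).

For an infinite pattern we define $\mathcal H\psi=E$ for those $\psi\in\ell^2$ whose field is in $H^1$ outside small fixed disks around the dipoles. This field is unique, because the free Helmholtz equation has no nonzero solution in $L^2(\mathbb R^2)$.

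### B. Main results

For a radius $r$, put

$$
\lambda_m=\frac{rJ_m'(r)}{J_m(r)},\qquad d_m=-\frac{Y_m(r)}{J_m(r)},\qquad b(R)=r\tan\frac{R^2-r^2}{2r}. \tag{3}
$$

Bessel functions of index $m$ are always taken at order $|m|$. The function $b$ is used only where the argument of the tangent is below $\pi/2$.

**Theorem 1 (true gaps).** In each case below, $\mathcal H$ is self-adjoint and has no spectrum at the stated detunings.

**(a) TM.** Let all mutual distances exceed $2r$ by a fixed margin, and let every point of the plane lie within $R$ of a dipole. If $r<1.84$ and $b(R)<\lambda_1$, the gap contains $\delta=d_0+\tau$ for

$$0<\tau<\tau_+=\frac{2}{\pi J_0(r)^2\,[b(R)-\lambda_0]}.$$

This covers the centres of every saturated packing of disks of diameter at most $1.2$.

**(b) TE, single dipoles.** Take the triangular lattice of spacing $5.2$, for which $k_0a=4.84$. Move each dipole arbitrarily by at most $\eta\le0.364$. The gap contains

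$$[-0.40+3.01\eta^2,\ 1.02-5.4\eta^2].$$

In particular, $[0,0.3]$ survives all displacements up to 7% of the spacing.

**(c) TE, trimers.** Replace each point of a pattern (a) by three TE dipoles forming an equilateral triangle of circumradius $\varepsilon$, with arbitrary orientation. Fix a compact range of $\tau$ in $(0,\tau_+)$. For small $\varepsilon$ the gap contains $\delta=\delta_\varepsilon+\frac32\varepsilon^2\tau$ on this range, where $\delta_\varepsilon=-8/(3\pi\varepsilon^2)+O(|\ln\varepsilon|)$.

Cases (a) and (c) include saturated random sequential addition. This process is isotropic and ergodic, and simulations show that it is not hyperuniform [16].

**Theorem 2 (localization).** Start from a pattern (a), a pattern (c), or the undisplaced lattice (b). Move each dipole or trimer rigidly by independent, identically distributed vectors. Assume their density is in $C^\infty(\mathbb R^2)$ and is positive exactly on the open disk $|v|<\eta$. Take $\eta$ small and, in case (c), then take $\varepsilon$ small.

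There are $\delta_*$ and $\Delta>0$, independent of the displacements, such that almost surely the spectrum in $[\delta_*,\delta_*+\Delta]$ is pure point with exponentially decaying eigenvectors. If the starting pattern is the lattice or a typical realization of a stationary ergodic process, then $\delta_*$ is almost surely the upper edge of the gap. The interval therefore contains spectrum.

## III. Single-cell model for the gap

### A. Cell criterion

Divide the plane into convex cells $V$ of bounded diameter. Each cell contains a disk $B$ of radius $r$, which holds all its dipoles. We assume $J_m(r)\ne0$ for all $m$. We also assume fixed margins between dipoles, between dipoles and $\partial B$, and between $\partial B$ and $\partial V$.

Let $\Omega$ be the plane minus the disks. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms there, and $c,C$ for positive constants.

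On $\partial B$, write $u=\sum_m u_me^{im\theta}$ and $\langle v,u\rangle=\sum_m\bar v_mu_m$. Let $g_m$ be the vector of exciting fields that $J_m(\rho)e^{im\theta}$ produces on the dipoles of the cell. Let $A$ be the Hermitian part of Eq. (1) among these dipoles. Appendix A shows that

$$
E=D\psi+Wu,\qquad r\,\partial_\rho u=\lambda u+\tfrac2\pi W^\dagger\psi, \tag{4}
$$

where

$$
\lambda=\operatorname{diag}(\lambda_m),\qquad D=A+\sum_m d_m\,g_mg_m^\dagger,\qquad Wu=\sum_m\frac{g_mu_m}{J_m(r)} .
$$

The field equation is thus equivalent to

$$
\int_\Omega(\nabla\bar v\cdot\nabla u-\bar vu)+\sum_V\big[2\pi\langle v,\lambda u\rangle+4\langle Wv,\psi\rangle\big]=0\quad\text{for all }v\in H^1(\Omega). \tag{5}
$$

Eliminating $\psi$ through $E=\delta\psi$ gives the form $Q^\delta=\sum_VQ_V^\delta$, with

$$
Q_V^\delta[u]=\int_{V\setminus B}(|\nabla u|^2-|u|^2)+2\pi\langle u,\Lambda u\rangle,\qquad \Lambda=\lambda+\tfrac2\pi W^\dagger(\delta-D)^{-1}W. \tag{6}
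$$

We call a cell *good* at $\delta$ if $\delta$ is at distance at least $c$ from the eigenvalues of $D$ and $Q_V^\delta[u]\ge c\|u\|^2_{H^1(V\setminus B)}$. No boundary condition is imposed on $\partial V$.

**Criterion.** *If all cells are good at $\delta$ with the same $c$, then $\mathcal H$ is self-adjoint and $\delta$ is not in its spectrum. The field of a source on one dipole decays exponentially.*

*Proof.* Apply Eq. (5) to two fields, each tested against the other. Since $D$ is Hermitian, Eq. (4) gives $\langle E',\psi\rangle=\langle\psi',E\rangle$. So $\mathcal H$ is symmetric.

The equation $(\delta-\mathcal H)\psi=f$ is equivalent to

$$
\psi=(\delta-D)^{-1}(Wu+f),\qquad Q^\delta(v,u)=-4\sum_V\langle Wv,(\delta-D)^{-1}f\rangle\ \text{ for all } v. \tag{7}
$$

Summing over cells gives $Q^\delta[u]\ge c\|u\|_1^2$, and only this global inequality is used below. By the Lax–Milgram theorem, Eq. (7) has a unique solution, bounded in terms of $f$. A symmetric operator for which $\delta-\mathcal H$ is onto at a real $\delta$ is self-adjoint.

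For a bounded real Lipschitz function $\chi$ that is constant on each circle,

$$
Q^\delta[\chi u]=\operatorname{Re}Q^\delta(\chi^2u,u)+\int_\Omega|\nabla\chi|^2|u|^2. \tag{8}
$$

Take $\chi=e^{\kappa\phi}$, where $\phi$ is the distance to the source, flattened on the disks and capped at a large value. For small $\kappa$ the last term is absorbed by the left side. Then $\|\chi u\|_1$ is bounded independently of the cap. ∎

All weights and cutoffs below are taken constant on each circle.

### B. Reduction to the circle, and scalar waves

Consider a ray that leaves the cell at radius $R$, and set $\zeta(\rho)=r\tan[(R^2-\rho^2)/2r]$. Then $\zeta(R)=0$, and $-\zeta'\ge\rho+\zeta^2/\rho$ for $r\le\rho\le R$. Expanding $\int_r^R\rho\,|\partial_\rho u-\zeta u/\rho|^2d\rho\ge0$ gives

$$
\int_r^R(|\partial_\rho u|^2-|u|^2)\rho\,d\rho\ge-b(R)\,|u(r)|^2 .
$$

Let $b$ also denote multiplication by $b(R(\theta))$ on the circle. Dropping the angular gradient, we obtain

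$$
Q_V^\delta[u]\ge2\pi\langle u,(\Lambda-b)u\rangle. \tag{9}
$$

The bound varies continuously with the coefficients of $|\nabla u|^2$ and $|u|^2$. A cell is therefore good whenever $\Lambda-b$ is bounded below by a positive constant. We will also use that $\lambda_m$ increases with $m\ge1$ for $r<3.83$. This follows from $\lambda_m=m-\sum_n2r^2/(j_{m,n}^2-r^2)$, where $j_{m,n}$ are the zeros of $J_m$.

For Theorem 1(a), use Voronoi cells with centred disks. Then $D=d_0$, and $\Lambda$ is diagonal. Its entries are $\lambda_0+2/(\pi J_0^2\tau)$ for $m=0$ and $\lambda_m\ge\lambda_1$ otherwise. All exceed $b(R)$ under the stated conditions.

In a saturated packing, $R$ can be taken equal to the diameter and $r$ just below $R/2$. For diameters up to $1.2$ we have $b<0.76$ and $\lambda_1>0.90$. This proves (a).

### C. Vector waves with one dipole per cell

Let the cell lie inside a regular polygon with at least five sides, concentric with $B$. We may take $b(\theta)$ to be that of the polygon. Choose $\mu$ with $\max b<\mu<\lambda_3$, and let $c_0$ be the angular mean of $1/(\mu-b)$.

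Let $P$ project on the channels $|m|\le2$. The function $1/(\mu-b)$ has no harmonics of order 1 to 4, so $P(\mu-b)^{-1}P=c_0P$. The Cauchy–Schwarz inequality then gives $\mu-b\ge P/c_0$. For any $\bar b\ge\mu-1/c_0$ it follows that

$$
\Lambda-b\ \ge\ \nu+\tfrac2\pi W^\dagger(\delta-D)^{-1}W,\qquad
\nu_m=\begin{cases}\lambda_m-\bar b,&|m|\le2,\\ \lambda_m-\mu,&|m|\ge3.\end{cases} \tag{10}
$$

Assume $\nu_0,\nu_2>0$ and $\nu_1<0$, so that $\nu$ has exactly two negative directions. Count the negative eigenvalues of

$$\begin{pmatrix}\nu&W^\dagger\\ W&-\frac\pi2(\delta-D)\end{pmatrix}$$

through its two Schur complements. The right side of Eq. (10) is then positive definite when

$$D<\delta<D-\tfrac2\pi W\nu^{-1}W^\dagger .$$

Let the dipole be at distance $\eta$ from the centre. Both matrices are diagonal in the radial and tangential directions. The channels $\pm m$ together carry the weight $\sigma_m=[J_{m-1}(\eta)\mp J_{m+1}(\eta)]^2$, with one sign for each direction. The weight $\sigma_0$ is $2J_1(\eta)^2$ or $0$, and the weights sum to 1. The cell is thus good if, for both directions,

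$$
\sum_{m\ge0}\sigma_md_m<\delta<\sum_{m\ge0}\sigma_mn_m,\qquad n_m=d_m-\frac{2}{\pi J_m(r)^2\nu_m}. \tag{11}
$$

Appendix B evaluates Eq. (11) for the hexagons of the lattice, which proves Theorem 1(b).

The test also explains the density windows of Ref. [1]. As an estimate only, replace each cell by a disk of area $a^2$, so that $b=0$. The TE conditions $\lambda_0,\lambda_2>0$ become $2.405<r<3.054$, that is,

$$4.26<k_0a<5.41 .$$

The TM condition $\lambda_1>0$ becomes $k_0a<3.26$. The simulations of Ref. [1] give $[4.2,5.2]$ and $k_0a\lesssim3$. The TE window opens when the monopole channel becomes positive and closes when the quadrupole channel becomes negative. The dipole channel is controlled by the detuning.

### D. Vector waves with trimers

At high density the monopole channel is negative, and a centred TE dipole cannot act on it. A ring of dipoles can, through its magnetic mode [17].

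For a trimer, Eq. (1) gives $D=\frac{4}{3\pi\varepsilon^2}K+O(|\ln\varepsilon|)$, where $K$ has off-diagonal blocks $2\hat e\otimes\hat e-1$. On radial components $K$ is minus the adjacency matrix of the triangle, and on tangential components it is plus that matrix. Its eigenvalues are $-2,1,1$ and $2,-1,-1$.

The simple eigenvalue $-2$ belongs to the uniform radial unit vector $\psi_*$. Before the $90^\circ$ rotation, this is a circulating polarization. It spans the vectors invariant under all symmetries of the triangle, so it is an exact eigenvector of $D$. Call its eigenvalue $\delta_\varepsilon$. The other eigenvalues of $D$ are at distance at least $c\varepsilon^{-2}$.

The overlap $|\langle\psi_*,g_m\rangle|$ equals $\sqrt6\,|J_m'(\varepsilon)|$ if 3 divides $m$, and vanishes otherwise. It is $\sqrt{3/2}\,\varepsilon\,[1+O(\varepsilon^2)]$ for $m=0$ and $O(\varepsilon^2)$ for $m=\pm3$. Moreover, $|g_m/J_m(r)|\le C|m|(\varepsilon/r)^{|m|-1}$ for $m\neq0$. At $\delta=\delta_\varepsilon+\frac32\varepsilon^2\tau$ we therefore have

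$$
\Lambda^{\rm trimer}=\Lambda^{\rm TM}(d_0+\tau)+O(\varepsilon). \tag{12}
$$

This holds uniformly in the orientation and on compact ranges of $\tau>0$. The error remains $O(\varepsilon)$ after multiplication by $\operatorname{diag}(|m|)$. The strict inequality $\Lambda^{\rm TM}>b$ survives, which proves Theorem 1(c).

## IV. Density of states of finite samples

We now allow defective cells and open boundaries. For $N$ dipoles we use the trace formula of Ref. [1],

$$p(\delta)=-\frac{1}{\pi\beta N}\operatorname{Im}\operatorname{Tr}(\delta-\mathcal H)^{-1}.$$

Let the sample lie inside a disk of radius $L\ge1$, divided into convex cells. Fix $I=(\delta_-,\delta_+)$. Call a cell *regular* if it has the form described in Sec. III A, its matrix $D$ has no eigenvalue in $[\delta_-,\delta_+]$, and $Q_V^{\delta_+}\ge0$. The other cells are arbitrary. Suppose they hold $N_{\rm def}$ dipoles and can be cut into $N_{\rm p}$ convex pieces of diameter at most $\pi$.

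**Theorem 3 (pseudo-gap).**

$$
\beta N\int_Ip(\delta)\,d\delta\le\beta N_{\rm def}+N_{\rm p}+4L+8. \tag{13}
$$

For the patterns of Theorem 1, the weight of $p$ in the gap is thus $O(1/L)$. A fraction $f$ of defective cells of bounded size and occupancy raises this bound by $O(f)$.

*Proof.* Write $\mathcal H=A-iF$, where $A$ comes from the functions $Y$ and $F\ge0$ from the functions $J$. For $\operatorname{Im}z>0$, the matrix $(z-A-XF)^{-1}$ is bounded and analytic in $\operatorname{Im}X\le0$. Its value at $X=-i$ is therefore its Cauchy average over real $X$, as in Lloyd's model [18]. So the left side of Eq. (13) is the mean number of eigenvalues of the Hermitian matrix $A+XF$ in $I$.

Fix $X$, and let $\psi$ lie in the span of the corresponding eigenvectors. Put $E=(A+XF)\psi$. The associated field equals $\sum_mc_mf_m(\rho)e^{im\theta}$ outside the sample, with $f_m=Y_m+XJ_m$. Impose the following linear conditions:

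1. $\psi=0$ in the non-regular cells.
2. $u$ has zero mean on each of the $N_{\rm p}$ pieces.
3. $c_m=0$ whenever $f_m(L)f_m'(L)>0$.

On a convex set of diameter $\ell$, functions of zero mean obey $\int|\nabla u|^2\ge(\pi/\ell)^2\int|u|^2$ [19]. The non-regular cells thus contribute nonnegatively to Green's identity. So does the outer boundary term $-2\pi L\sum_m|c_m|^2f_mf_m'$. Using Eq. (4) and $Q_V^{\delta_+}\ge0$, we obtain

$$
\sum_{\rm regular}\Big[\langle Wu,(\delta_+-D)^{-1}Wu\rangle-\operatorname{Re}\langle Wu,\psi\rangle\Big]\ge0 .
$$

Put $e=E-\delta_+\psi$, so that $Wu=e+(\delta_+-D)\psi$. Each bracket equals $\langle e,(\delta_+-D)^{-1}e\rangle+\operatorname{Re}\langle\psi,e\rangle$. Since $(\delta_+-D)^{-1}\le(\delta_+-\delta_-)^{-1}$, it is at most

$$\operatorname{Re}\langle E-\delta_-\psi,\,E-\delta_+\psi\rangle/(\delta_+-\delta_-).$$

This last expression is nonnegative in the non-regular cells, where $\psi=0$. Its sum over the sample is therefore nonnegative. But the sum is negative for every nonzero $\psi$ in the chosen span, so $\psi=0$.

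The dimension of the span is thus at most the number of conditions. Appendix C bounds the mean number of conditions of the third kind by $4L+8$. ∎

## V. Localization at the gap edge

The proof of Theorem 2 is a multiscale analysis [20]. Its inputs come from a dilation of the pattern, a device used earlier for random Schrödinger operators [21]. The use of a density that vanishes rapidly at the edge of its support follows Ref. [22].

### A. Gap edge and dilations

We use the Voronoi cells of the displaced centres, with centred disks. The tests of Sec. III are strict inequalities. For small $\eta$ there is therefore a detuning $\delta_0$ at which all cells are good for all displacements up to $3\eta$. A configuration is *admissible* if its displacements are at most $\eta$.

We work on an interval $[\delta_0,\delta_1]$ free of eigenvalues of $D$, with $\delta_1$ fixed below. For trimers it corresponds to a fixed compact range of $\tau>0$. Since $\Lambda$ is bounded below, the trace inequality gives

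$$
\|u\|_1^2\le C\big(Q^\delta[u]+C\|u\|^2\big), \tag{14}
$$

with $C$ independent of $\varepsilon$.

Take $Q^{\delta_0}$ as the scalar product. Then $Q^\delta=1-T(\delta)$, where $T(\delta)$ has the form

$$4\sum_V\big\langle Wu,[(\delta_0-D)^{-1}-(\delta-D)^{-1}]Wu\big\rangle .$$

For $\delta>\delta_0$, the matrix in square brackets and its derivative are positive definite. On compact subintervals of $(\delta_0,\delta_1]$ and for small $h>0$, this gives

$$
(1+ch)\,T(\delta)\le T(\delta+h)\le(1+Ch)\,T(\delta). \tag{15}
$$

The upper gap edge of a configuration is the first detuning $\delta_e$ at which $\|T\|=1$. Below it, $Q^\delta$ is coercive and the criterion applies. At $\delta_e$, take unit vectors with $Tu_n-u_n\to0$, and put $\psi_n=(\delta_e-D)^{-1}Wu_n$. The norms of the $\psi_n$ are bounded away from zero. By Eq. (7), the source $(\delta_0-\delta_e)\psi_n$ at detuning $\delta_0$ creates the field $Tu_n$, whose amplitudes are $\psi_n+o(1)$. Hence $\delta_e$ is in the spectrum.

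**Dilation lemma.** *Dilate the centres by $1+s$, with $s>0$ small, keeping each scatterer rigid. There is an injective linear map $u\mapsto u_s$ such that the new form satisfies*

$$
Q_s^\delta[u_s]\le Q^\delta[u]-s\|u\|^2\qquad\text{whenever }Q^\delta[u]\le\|u\|^2. \tag{16}
$$

*This holds on the plane and on any finite union of cells.*

*Proof.* Set $u_s(x)=u(x/(1+s))$ outside the disks of radius $(1+s)r$. Continue it inward by the exact field with $E=\delta\psi$. In Eq. (6), this multiplies $\int|u|^2$ by $(1+s)^2$ and replaces $\Lambda(r)$ by $\Lambda((1+s)r)$.

Bessel's equation gives

$$r\,\partial_r\Lambda=\operatorname{diag}(m^2)-r^2-\Lambda^2 .$$

For a centred single dipole, $\Lambda$ is diagonal. In a non-resonant channel the right side equals $-2\int_0^rJ_m^2\rho\,d\rho/J_m(r)^2<0$, by Lommel's integral. In a resonant channel it is negative because $|m|<r$. This proves Eq. (16), also in the limit $\delta=\infty$.

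For trimers, the change of radius shifts $\delta_\varepsilon$ by $O(\varepsilon^2s)$, so Eq. (12) holds at all intermediate radii. It gives $r\partial_r\Lambda\le C\varepsilon$. By Eq. (14) the resulting error is at most $C\varepsilon s\|u\|^2$, which is absorbed for small $\varepsilon$. ∎

Let $\delta_*>\delta_0$ be the infimum of $\delta_e$ over admissible configurations. We check that it is finite.

For single dipoles at $\delta=\infty$, a plane wave solves the field equation. Cut off at radius $L$, it satisfies $Q^\infty[u]\le CL^{-2}\|u\|^2$ by Eq. (8). Dilate the centres near its support with $s=2CL^{-2}$. This is admissible for large $L$ and makes the form negative. The form is then negative at some finite $\delta_1$. For trimers, we choose the corresponding $\tau$ from the TM problem and use Eq. (12).

For $\delta>\delta_*$, some admissible configuration has a compactly supported $u$ with $Q^\delta[u]<0$. This persists under small changes of the finitely many displacements involved, so $\delta_e<\delta$ with positive probability. In the lattice and ergodic cases $\delta_e$ is almost surely constant. It therefore equals $\delta_*$.

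### B. Repulsion of cavity levels

Let $x_j$ be the undisplaced centres. The *cavity* $\mathcal B_L(i)$ is the union of the cells with $|x_j-x_i|\le L$. It depends only on the displacements within $L+C_0$ of $x_i$, for a fixed large $C_0$.

On a cavity we use the sum of the forms (6), with no boundary condition. The operator $T(\delta)$ has rank at most $CL^2$ and obeys Eq. (15). Let $\Sigma$ be the set of *levels*, the detunings in a fixed neighbourhood of $\delta_*$ at which $T$ has the eigenvalue 1. For $\delta$ close to $\delta_*$ and small $h$, Eq. (15) gives

$$
\|(1-T(\delta))^{-1}\|\le C/h\qquad\text{if }\operatorname{dist}(\delta,\Sigma)\ge h. \tag{17}
$$

Let $n(\delta)$ be the number of negative directions of $Q^\delta$. It increases by at least one at each level.

On a negative subspace of $Q^{\delta+h}$, Eq. (14) gives $Q^{\delta-h}[u]\le Ch\|u\|^2$. By Eq. (16), $n(\delta+h)$ is at most the value of $n(\delta-h)$ after a dilation about $x_i$ with $s=2Ch$.

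This dilation changes the law of each of the $O(L^2)$ displacements by $O(sL)$ in total variation. Since $n\le CL^2$, the mean number of levels in $[\delta-h,\delta+h)$ is at most $CL^5h$. The argument needs $s(L+C_0)\le\eta$, and for larger $h$ the bound is trivial.

Now take two independent cavities of radius at most $L$, and apply this bound to each level of one of them. We obtain

$$
\mathbb P\big[\operatorname{dist}(\Sigma,\Sigma')\le h\big]\le CL^7h. \tag{18}
$$

### C. Decay at an initial scale

A *solution* in a cavity obeys $Q^\delta(v,u)=0$ for all $v$ vanishing near its outer boundary. Let $|u|_j$ be its $H^1$ norm in cell $j$, outside the disk. We call $\mathcal B_L(i)$ *$\kappa$-decaying* at $\delta$ if every solution satisfies

$$|u|_i\le e^{-\kappa L}\max_j|u|_j .$$

Take $L=L_0$ large and $s=L^{-3/2}$. The density vanishes to all orders at the edge of its support. So with probability at least $1-L^{-25}$, all displacements within $L+C_0$ of $x_i$ are shorter than $\eta-2L^{-1/2}$. Dilating these centres by $1+s$ then leaves the configuration admissible.

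Every admissible configuration has $Q^{\delta_*}\ge0$. Equation (16) therefore forces $Q^{\delta_*}[u]\ge s\|u\|^2$ for all $u$ supported in the cavity. With Eq. (14), this gives

$$Q^\delta[u]\ge cs\|u\|_1^2\qquad\text{for }\delta\in\mathcal J=[\delta_*,\delta_*+c's].$$

Apply Eq. (8) to a solution, with the weight $e^{-c''\sqrt s\,|x-x_i|}$ cut off at the boundary. We find

$$|u|_i\le L^Ce^{-c''L^{1/4}}\max_j|u|_j .$$

The cavity is thus $\kappa_0$-decaying throughout $\mathcal J$, with $\kappa_0=L_0^{-4/5}$. Appendix D extends this decay to all scales and completes the proof of Theorem 2, with $\Delta=c'L_0^{-3/2}$.

## VI. Conclusion

A condition on single cells is enough to produce a true gap for resonant dipoles, with no hypothesis on the structure factor. Cells that violate it fill the gap at most in proportion to their number. Random displacements localize the states at the upper edge. The trimer patterns show that near fields alone do not forbid a TE gap or TE localization at high density.

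The results have limits. We have not shown that the stealthy patterns simulated in Ref. [1] pass the test with single TE dipoles. For them, Theorem 3 gives a bound in terms of the cells that fail. Theorem 2 covers only the upper edge, and its constants are not optimized. The trimer gap is narrow, and the frozen Green's matrix then requires a quality factor much larger than $\varepsilon^{-2}$.

## Appendix A: Green's matrix and fields in a disk

The outgoing field of a dipole is obtained by replacing $Y_\ell$ with $Y_\ell-iJ_\ell=-iH_\ell^{(1)}$ in Eq. (2). The added regular part gives the diagonal term $-i$. The TM blocks of Eq. (1) follow at once. In the TE case the field is $i\sqrt2\,\psi\cdot\nabla H_0^{(1)}$. It excites another dipole with $2i\nabla\nabla H_0^{(1)}\psi$, which is the TE block.

By Graf's addition theorem [23], the $Y$-fields of the dipoles in a disk sum, near its boundary, to $\sum_m(g_m^\dagger\psi)Y_m(\rho)e^{im\theta}$. The rest of the field is $\sum_m\alpha_mJ_m(\rho)e^{im\theta}$. Matching the boundary values gives

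$$\alpha_m=u_m/J_m(r)+d_m\,g_m^\dagger\psi .$$

The first part of Eq. (4) is $E=A\psi+\sum_m\alpha_mg_m$. The second follows from the Wronskian $r(J_mY_m'-Y_mJ_m')=2/\pi$.

## Appendix B: Constants for the displaced lattice

Take the lattice hexagons as cells, with $r=2.6$ and $\mu=2$. Then $b(\theta)=2.6\tan(1.3\tan^2\theta)$ for $0\le\theta\le30^\circ$. At steps of $5^\circ$, the function $1/(2-b)$ is at most

$$0.5,\quad0.5066,\quad0.5278,\quad0.5693,\quad0.6461,\quad0.8034,\quad1.2546 .$$

It is convex, so the trapezoid rule gives the upper bound $c_0\le0.6551$. We may take $\bar b=0.475$. Tabulated values [23] give:

| $m$ | $J_m(r)$ | $Y_m(r)$ | $\lambda_m$ | $d_m$ | $n_m$ |
|---|---|---|---|---|---|
| 0 | −0.096805 | 0.481331 | 12.645 | 4.9722 | −0.610 |
| 1 | 0.470818 | 0.188364 | −1.5346 | −0.40008 | 1.029 |
| 2 | 0.458973 | −0.336436 | 0.6671 | 0.7330 | −14.999 |

Also $J_3(r)=0.235294$ and $\lambda_3>2.0716$. The weights obey

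$$\sigma_0\le\frac{\eta^2}{2},\qquad \sigma_m\le\frac{(\eta/2)^{2m-2}}{(m-1)!^2}\quad(m\ge1).$$

For $m\ge3$, the alternating series gives $J_m(r)\ge0.5775\,(r/2)^m/m!$. Hence, for $\eta\le0.364$,

$$
\sum_{m\ge3}\frac{\sigma_m}{J_m(r)^2}\le1.78\sum_{m\ge3}m^2(\eta/r)^{2m-2}\le0.05\,\eta^2 .
$$

For these $m$ we have $Y_m<0<Y_m'$, so the Wronskian gives $0<d_m\le2/(\pi\lambda_mJ_m^2)$. It follows that $d_m-d_1\le0.71/J_m^2$ and $n_1-n_m\le10/J_m^2$. Therefore

$$
\sum_m\sigma_md_m\le d_1+\eta^2\Big(\frac{5.373}2+\frac{1.134}4+0.036\Big)<-0.40+3.01\eta^2,
$$

$$
\sum_m\sigma_mn_m\ge1.029-\eta^2\Big(\frac{1.639}2+\frac{16.03}4+0.5\Big)>1.02-5.4\eta^2 .
$$

The inequalities are strict, so they persist for $r$ slightly below $2.6$. This provides the margin between disk and cell required in Sec. III A.

## Appendix C: Outer channels

At most $4L+1$ channels have $|m|<2L$. Consider $m\ge2L$, with all functions evaluated at $L$. For orders at least $L$, one has $J,J',Y'>0$ and $Y<0$ [23].

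Put $\ell_m=LJ_m'/J_m\in(0,m]$ and $\tilde\ell_m=-LY_m'/Y_m=m-LY_{m-1}/Y_m$. The inequality $Y_{m-1}'>0$ implies $|Y_m|>|Y_{m-1}|$, so $\tilde\ell_m\in[m/2,m]$. The Wronskian then gives

$$
\frac{J_m}{|Y_m|}=\frac\pi2J_m^2(\ell_m+\tilde\ell_m)\le\pi mJ_m^2,\qquad \frac{J_m'}{Y_m'}\le2\pi mJ_m^2 .
$$

The event $f_mf_m'>0$ requires $X>|Y_m|/J_m$ or $X<-Y_m'/J_m'$. Its Cauchy probability is at most $3mJ_m^2\le3m(e/4)^{2m}$. The sum over $|m|\ge2$ is below 7.

## Appendix D: Induction on scales

Let $L_{k+1}=L_k^{3/2}$. We prove the following statement, with $\kappa_k\ge\kappa_0/2$ and $\kappa_kL_k\ge L_k^{1/5}$:

> For two cavities of radius $L_k$ with centres more than $3L_k$ apart, the probability that both fail to be $\kappa_k$-decaying at some common $\delta\in\mathcal J$ is at most $L_k^{-25}$.

Section V C gives the case $k=0$. Write $L=L_k$ and $L'=L_{k+1}$. Consider two cavities of radius $L'$ with centres more than $3L'$ apart. We exclude two events.

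1. One of them contains four centres, pairwise more than $3L$ apart, whose $L$-cavities all fail at a common $\delta$. By independence of the two pairs, the probability is at most $CL^{12-50}$.
2. Two cavities with radii among $L,2L,\ldots$ up to $L'$, one about each centre, have levels within $2e^{-L'^{1/10}}$ of each other. By Eq. (18), the probability is at most $CL'^9e^{-L'^{1/10}}$.

The total is below $L'^{-25}$ if $L_0$ is large. Otherwise, for each $\delta\in\mathcal J$, one of the two centres has all these concentric cavities at distance at least $e^{-L'^{1/10}}$ from a level.

Take a solution in the $L'$-cavity about that centre. Let $M(\rho)$ be the maximum of $|u|_j$ up to radius $\rho$. Let $S(\rho)$ be its maximum over the outer shell of width $C_0$. For a cutoff $\chi$ that falls from 1 to 0 in this shell,

$$Q^\delta(v,\chi u)=\int\nabla\chi\cdot(u\nabla\bar v-\bar v\nabla u).$$

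Equation (17) then gives $M(\rho)\le e^{2L'^{1/10}}S(\rho)$ at the radii considered. If the shell contains no failing centre and $\rho+L\le L'$, we also have $S(\rho)\le e^{-\kappa_kL}M(\rho+L)$.

The failing centres lie within $3L$ of at most three points. They therefore meet at most 21 of the shells. At those radii we use only $M(\rho)\le M(\rho+L)$. The large cavity is thus $\kappa_{k+1}$-decaying, with

$$
\kappa_{k+1}L'=\big(\kappa_kL-2L'^{1/10}\big)\big(L'/L-23\big).
$$

This gives $\kappa_{k+1}\ge\kappa_k(1-25L_k^{-1/20})$. Both bounds on $\kappa_k$ follow for large $L_0$.

We now apply the Borel–Cantelli lemma. Almost surely, for every $i$ and all large $k$, there is no $\delta\in\mathcal J$ at which $\mathcal B_{L_k}(i)$ fails together with a cavity $\mathcal B_{L_k}(j)$ such that $3L_k<|x_j-x_i|\le8L_{k+1}$.

Let $u$ be a polynomially bounded solution on the plane, with $\delta\in\mathcal J$ and $|u|_i\ne0$. Then $\mathcal B_{L_k}(i)$ fails for all large $k$, so all cavities centred in the annulus are decaying. For $\rho=|x_j-x_i|\in[6L_k,6L_{k+1}]$, we can iterate the decay inequality $\lfloor\rho/4L_k\rfloor$ times without leaving the annulus. Hence

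$$|u|_j\le C\rho^Ce^{-\kappa_0\rho/16}.$$

Finally, $(\delta_0-\mathcal H)^{-1}$ is bounded and self-adjoint, with exponentially decaying matrix elements. By the generalized eigenfunction theorem [24], spectrally almost every $\delta$ has a nonzero polynomially bounded $\psi$ with

$$(\delta_0-\mathcal H)^{-1}\psi=\psi/(\delta_0-\delta).$$

Superposing the fields (7) of the source $(\delta_0-\delta)\psi$ gives a polynomially bounded solution with $E=\delta\psi$. It is nonzero, because $\psi=(\delta-D)^{-1}Wu$. For $\delta\in\mathcal J$ it decays exponentially, so $\psi$ is an eigenvector. There are only countably many eigenvalues, so the spectrum in $\mathcal J$ is pure point. ∎
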